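\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diver}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{rmk}{Remark}

\title{A short proof of filling minimality for metrics close to a negatively curved symmetric metric}
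\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Y.~Ruan's theorem \cite{Ruan} that a compact region in a complex, quaternionic or Cayley hyperbolic space remains a strict minimal filling after a small perturbation of the metric. We add one quadratic term to the barycenter equation and estimate the Jacobian of the resulting map directly. The argument treats all negatively curved symmetric spaces at once, and the perturbation only has to be small in $C^3$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

\subsection{Boundary rigidity and minimal fillings}

Let $M$ be a compact Riemannian manifold with boundary and let $d_M$ be its length distance. We ask what the distances between boundary points say about the metric and the volume of $M$.

\begin{dfn}[Boundary rigidity and filling minimality]
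Call a compact Riemannian manifold $M'$ a \emph{competitor} of $M$ if $\del M'=\del M$ and $d_{M'}\geq d_M$ on $\del M\times\del M$. Write $M'\cong M$ if some isometry $M'\to M$ is the identity on the boundary. Then $M$ is
\begin{enumerate}
\item[(1).] \emph{boundary rigid} if $M'\cong M$ for every competitor with $d_{M'}=d_M$ on $\del M\times\del M$;
\item[(2).] a \emph{strict minimal filling} if $\vol(M')\geq\vol(M)$ for every competitor, with equality only when $M'\cong M$.
\end{enumerate}
Competitors may have any topology and need not be orientable.
\end{dfn}

Michel \cite{Michel} conjectured the first property, and Burago and Ivanov \cite{BI1,BI2} the second, for all simple manifolds (those with strictly convex boundary, unique geodesics and no conjugate points). Boundary rigidity is known for simple surfaces (Pestov and Uhlmann \cite{PU}) and for simple manifolds of non-positive curvature, among others (Stefanov, Uhlmann and Vasy \cite{SUV}).

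Far fewer minimal fillings are known. The classical examples are regions in Euclidean space (Gromov \cite{Gromov}) and in negatively curved symmetric spaces (by the work of Besson, Courtois and Gallot \cite{BCG}). Burago and Ivanov treated perturbations of Euclidean \cite{BI1} and real hyperbolic \cite{BI2} regions, and Ruan \cite{Ruan} extended their method to the other rank one spaces. Recently Hershko, Soldevilla Estrada and Song \cite{HSS} used a slicing argument for thin neighborhoods of submanifolds of simple manifolds, with orientable competitors. See \cite{Ivanov} for a survey.

\subsection{Statements of the results}

Let $\KK$ be $\RR$, $\CC$, $\HH$ or $\OO$, and let $n\geq2$, with $n=2$ if $\KK=\OO$. Let $g_0$ be the symmetric metric on $\KK\mathbf H^n$ whose largest sectional curvature is $-1$. Up to scaling, these are all the negatively curved symmetric spaces. All metrics in this paper are smooth.

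\begin{thm}\label{main_thm}
Let $D\subset\KK\mathbf H^n$ be a compact region with smooth, not necessarily convex, boundary. If a metric $g$ on $D$ is sufficiently $C^3$-close to $g_0$, then $(D,g)$ is a strict minimal filling.
\end{thm}

\begin{cor}\label{main_cor}
Every such $(D,g)$ is boundary rigid.
\end{cor}

\begin{rmk}
For $\KK\neq\RR$ these statements are \cite[Theorem 1.5 and Corollary 1.6]{Ruan}, where the number of derivatives is not specified. For $\KK=\RR$ they are the main results of \cite{BI2}, where it is remarked that three derivatives suffice. Our contribution is the proof.
\end{rmk}

\subsection{Plan of the proof}

As in \cite{BCG,BI2,Ruan}, we map a competitor $M'$ over $D$ by a barycenter map with Jacobian at most $1$. Let $b_s$ be the Busemann functions of an extension of $g$, let $\mu_x$ be its visual measures, and let $f_s$ be $1$-Lipschitz extensions of $b_s|_{\del D}$ to $M'$. We send $y\in M'$ to the solution $x$ of
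$$\int\left(e^{ku_s}+\sigma\, b_s(x)\,u_s^2\right)\grad b_s(x)\,d\mu_x(s)=0,\qquad u_s=b_s(x)-f_s(y),$$
where $k=(n+1)\dim_\RR\KK$ and $\sigma>0$ is small.

For $\sigma=0$ this is Ruan's equation. Its solution may expand volume slightly when $g\neq g_0$. In \cite{BI2,Ruan} this is repaired afterwards by a compression whose strength depends on $\|u\|_{L^2}$. The derivative of $\|u\|_{L^2}$ then enters the Jacobian, and controlling it takes a stability estimate for arbitrary tangent planes in $L^\infty$ (see \cite[Sections 6 and 7]{Ruan}).

The term $\sigma b_su_s^2$ is inspired by that compression, but it acts inside the equation. Differentiating the factor $b_s$ gives a positive operator of trace $\sigma\|u\|_{L^2}^2$, which is the gain we need. Differentiating the factor $u_s^2$ only changes a weight in the integral, and the basic determinant inequality holds for every positive weight. As a result we need no Riemannian structure on $L^\infty$, no first variation formula, no stability estimate for tangent planes and no second map.

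\begin{enumerate}
\item[(1).] Section \ref{s2} reduces the theorem to the existence of the map, in the standard way. The equality case uses a known lemma, which we prove in Appendix \ref{appA}.
\item[(2).] Section \ref{s3} collects facts on Busemann functions. The main one is a consequence of Liouville's theorem observed in \cite[Section 3]{BI2}.
\item[(3).] Section \ref{s4} solves the equation and differentiates it.
\item[(4).] Section \ref{s5} estimates the Jacobian. It uses only the curvature tensor of $g_0$, so the Cayley plane is not a separate case.
\end{enumerate}
Ideas taken from \cite{BI1,BI2,Ruan} are credited where they occur. No result of those papers is used without proof.

\section{Proof of the theorems}\label{s2}

Put $d=\dim_\RR\KK$, $N=dn$ and $k=N+d$. Fix $o\in\KK\mathbf H^n$, let $B_r$ be the closed $g_0$-ball of radius $r$ about $o$, and choose $R$ with $D\subset B_{R/2}$. By Seeley's extension theorem \cite{Seeley} and a partition of unity, $g-g_0$ extends to a smooth tensor supported in $B_R$, and its $C^3$-norm grows by at most a factor depending on $D$ and $R$. So from now on $g$ is a metric on $\KK\mathbf H^n$ equal to $g_0$ outside $B_R$, and
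$$M=(\KK\mathbf H^n,g),\qquad\epsilon=\|g-g_0\|_{C^3}.$$
We always take $\epsilon$ so small that $g$ is negatively curved and $g_0/4\leq g\leq4g_0$. All constants and smallness conditions below depend only on $\KK$, $n$ and $R$.

Sections \ref{s3}--\ref{s5} prove the following proposition, in which $\Jac F=|\det dF|$.

\begin{prop}\label{key_prop}
If $\epsilon$ is small enough, then for every competitor $M'$ of $(D,g)$ there is a Lipschitz map $F:M'\to M$ such that
\begin{enumerate}
\item[(1).] $F$ is the identity on $\del M'=\del D$;
\item[(2).] $\Jac F\leq1$ almost everywhere;
\item[(3).] if $\Jac F=1$ almost everywhere, then $F$ is $1$-Lipschitz.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main_thm} from Proposition \ref{key_prop}]
Suppose that $F$ misses an interior point $x$ of $D$. By (1), the cycle $\del D$ bounds modulo $2$ in $M\setminus\{x\}$. But there it is homologous to a small sphere about $x$, which does not bound because $M$ is diffeomorphic to $\RR^N$. Hence $F(M')\supset D$, and the area formula and (2) give
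$$\vol(D,g)\leq\int_{M'}\Jac F\leq\vol(M').$$
If the volumes are equal, then $F$ is $1$-Lipschitz by (3). By Lemma \ref{isometry} it is an isometry onto $(D,g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
This deduction is the one in \cite{BI2,Ruan}. A compact smooth region in a complete simply connected manifold of negative curvature is strong geodesically minimizing in the sense of Croke. By \cite[Lemma 5.1]{Croke}, a manifold with the same boundary distances as such a region has the same volume. Now apply Theorem \ref{main_thm}.
\end{proof}

\section{General setup}\label{s3}

\begin{notation}
For a vector $v$ and a covector $\omega$, let $v\otimes\omega$ be the map $\xi\mapsto\omega(\xi)v$, and let $v\otimes v$ be the map $\xi\mapsto\langle v,\xi\rangle v$. For a vector field $V$, let $\nabla V$ be the map $\xi\mapsto\nabla_\xi V$. Norms of operators are Hilbert--Schmidt norms.

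Every ray of $g$ is eventually a ray of $g_0$ and conversely, so the two metrics have the same sphere at infinity $S$. For $s\in S$, let $b_s$ be the Busemann function of $M$ at $s$ with $b_s(o)=0$, and let $v_s=\grad b_s$. The integral curves of $v_s$ are the unit speed geodesics $\gamma$ with $\gamma(-\infty)=s$. Hence
\begin{equation}\label{distance}
d_M(x,x')=\max_{s\in S}\big(b_s(x')-b_s(x)\big),
\end{equation}
and in particular $|b_s|\leq2r$ on $B_r$. The map $s\mapsto v_s(x)$ is a homeomorphism from $S$ to the unit sphere $T^1_xM$. The \emph{visual measure} $\mu_x$ on $S$ corresponds under this map to the round probability measure, so
\begin{equation}\label{centered}
\int_Sv_s(x)\,d\mu_x(s)=0.
\end{equation}
A superscript $0$ marks the same objects for $g_0$, and $ds$ stands for $\mu^0_o$.
\end{notation}

\subsection{The symmetric metric}

We use two classical facts about $g_0$. For the first see \cite[\S19]{Mostow}, or \cite{KR} for a uniform treatment of the compact duals. For the second see \cite{BCG}.
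\begin{enumerate}
\item[(1).] Each unit tangent vector $v$ lies in a $d$-dimensional subspace $\ell_v$, its \emph{$\KK$-line}, and $\ell_w=\ell_v$ for every unit vector $w\in\ell_v$. The Jacobi operator $\mathrm{Rm}(\cdot,v)v$ equals $-4$ on $\ell_v\cap v^\perp$ and $-1$ on $\ell_v^\perp$.
\item[(2).] The map $(x,s)\mapsto v^0_s(x)$ is a diffeomorphism onto the unit tangent bundle of $g_0$. If $P_v$ denotes the orthogonal projection onto $\ell_v$, then
\begin{equation}\label{model}
\nabla^0v^0_s=\id+P_{v^0_s}-2\,v^0_s\otimes v^0_s,\qquad d\mu^0_x=\lambda^0_s(x)\,ds,\qquad\lambda^0_s=e^{-(k-2)b^0_s}.
\end{equation}
\end{enumerate}
By the first fact, $-\langle\mathrm{Rm}(w,v)v,w\rangle=1+3|P_vw|^2-4\langle v,w\rangle^2$ for unit vectors $v,w$. The left side is symmetric in $v$ and $w$, so
\begin{equation}\label{symmetry}
|P_vw|=|P_wv|.
\end{equation}

Write $g=g_0(G\,\cdot,\cdot)$. We carry the $\KK$-lines and their projections from $(T_xM,g_0)$ to $(T_xM,g)$ by the linear isometry $G^{-1/2}$, which tends to $\id$ as $\epsilon\to0$. Thus $\ell_v$ and $P_v$ are also defined for $g$-unit vectors. We still have $\ell_w=\ell_v$ for unit $w\in\ell_v$, and \eqref{symmetry} holds for $g$.

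\subsection{The perturbed metric}

All our computations take place in the ball $B_L$, where $L=5e^{2kR}$.

\begin{lem}\label{convergence}
For small $\epsilon$, the map $(x,s)\mapsto v_s(x)$ is a diffeomorphism from $B_L\times S$ to $T^1M|_{B_L}$. In particular $d\mu_x=\lambda_s(x)\,ds$ with $\lambda$ smooth and positive on $B_L\times S$. As $\epsilon\to0$, the maps $b,v,\lambda$ converge to $b^0,v^0,\lambda^0$ in $C^1(B_L\times S)$.
\end{lem}

\begin{proof}
The map is a bijection. Its inverse $\alpha_g$ sends $v\in T^1_xM$ to $(x,\gamma_v(-\infty))$, where $\gamma_v$ is the geodesic with initial vector $v$. Geodesics of $M$ minimize length and $B_L$ has $g$-diameter at most $4L$, so $\gamma_v(t)\notin B_R$ for $t\leq-5L$. Hence $\gamma_v(-\infty)$ is the backward endpoint of the $g_0$-geodesic tangent to $\dot\gamma_v(-5L)$, and $\alpha_g$ is smooth.

As $\epsilon\to0$, the Christoffel symbols converge in $C^2$. So the time $-5L$ map of the geodesic flow converges in $C^2$ on compact sets. Identifying the unit tangent bundles by rescaling, we see that the bijections $\alpha_g$ converge in $C^2$ to the diffeomorphism $\alpha_{g_0}$. Therefore they are diffeomorphisms for small $\epsilon$, and $v\to v^0$ in $C^2$. Finally, $b_s$ is the primitive of $g(v_s,\cdot)$ that vanishes at $o$, and $\lambda_s(x)$ is the Jacobian of $s\mapsto v_s(x)$. So both converge in $C^1$.
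\end{proof}

On $B_L$ we define the operators
$$Z_s=\lambda_s^{-1}\,\nabla(\lambda_sv_s),\qquad\widehat Z_s=\id+P_{v_s}-k\,v_s\otimes v_s.$$
The comparison with such a model operator follows \cite[Section 5]{Ruan}.

\begin{lem}\label{tracefree}
At every $x\in B_L$ we have
$$\tr Z_s=\tr\widehat Z_s=0,\qquad\int_SZ_s\,d\mu_x=\int_S\widehat Z_s\,d\mu_x=0.$$
Moreover, $Z_s-\widehat Z_s\to0$ uniformly on $B_L\times S$ as $\epsilon\to0$.
\end{lem}

\begin{proof}
In the coordinates $(x,s)$ on $T^1M$, the geodesic flow is generated by $(v_s,0)$ and the Liouville measure is $\lambda_s(x)\,d\!\vol(x)\,ds$. The flow preserves this measure, so $\diver(\lambda_sv_s)=0$. That is, $\tr Z_s=0$. Differentiating \eqref{centered} in $x$ gives $\int Z_s\,d\mu_x=0$.

Next, $\tr\widehat Z_s=N+d-k=0$. For a unit vector $w$, \eqref{symmetry} gives
$$\int_S\langle\widehat Z_sw,w\rangle\,d\mu_x=\int_S\left(1+|P_wv_s|^2-k\langle v_s,w\rangle^2\right)d\mu_x=1+\frac dN-\frac kN=0,$$
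and $\widehat Z_s$ is symmetric, so its mean is zero. Finally, $Z^0_s=\widehat Z^0_s$ by \eqref{model}, so the last claim follows from Lemma \ref{convergence}.
\end{proof}

\section{The construction in $\KK\mathbf H^n$}\label{s4}

\begin{dfn}
Let $\cB=\{\phi\in C(S):\|\phi\|_\infty\leq R\}$ and $0<\sigma\leq1$. For $\phi\in\cB$, define functions $u_s,\psi_s$ and a vector field $V_\phi$ on $B_L$ by
$$u_s=b_s-\phi(s),\qquad\psi_s=e^{ku_s}+\sigma b_su_s^2,\qquad V_\phi=\int_S\psi_s\lambda_sv_s\,ds.$$
\end{dfn}

\begin{lem}\label{barycenter}
If $\sigma$ and $\epsilon$ are small, then each $V_\phi$ has exactly one zero $\Pi(\phi)$, and it lies in the interior of $B_L$. The map $\Pi:\cB\to M$ is Lipschitz. If $x\in D$ and $\phi(s)=b_s(x)$, then $\Pi(\phi)=x$.
\end{lem}

\begin{proof}
In this proof, norms and geodesics are those of $g_0$. Put $a=e^{-kR}$, so that $L=5/a^2$. For $g=g_0$ and $\sigma=0$, formula \eqref{model} gives
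$$V^0_\phi=\int_Se^{-k\phi(s)}e^{2b^0_s}\,v^0_s\,ds,\qquad\nabla^0V^0_\phi=\int_Se^{-k\phi(s)}e^{2b^0_s}\,(\id+P_{v^0_s})\,ds.$$
Since $\int\lambda^0_s\,ds=1$, Jensen's inequality gives $\int e^{2b^0_s}ds=\int(\lambda^0_s)^{-2/(k-2)}ds\geq1$. Hence $\nabla^0V^0_\phi\geq a\,\id$. Also $|V^0_\phi(o)|\leq1/a$. By Lemma \ref{convergence}, $V_\phi\to V^0_\phi$ in $C^1(B_L)$ as $(\sigma,\epsilon)\to0$, uniformly in $\phi\in\cB$. So for small $\sigma$ and $\epsilon$ we have $|V_\phi(o)|\leq2/a$ and
\begin{equation}\label{monotone}
\frac{d}{dt}\,g_0\big(V_\phi(\gamma(t)),\dot\gamma(t)\big)\geq\frac a2
\end{equation}
along every unit speed geodesic $\gamma$ in $B_L$.

On $\del B_L$, the radial component of $V_\phi$ is therefore at least $aL/2-2/a>0$. By Brouwer's theorem, $V_\phi$ has an interior zero. Let $x$ be a zero of $V_\phi$ and $x'$ a zero of $V_{\phi'}$. Integrating \eqref{monotone} from $x$ to $x'$ in the convex ball $B_L$ gives
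$$\frac a2\,d_{g_0}(x,x')\leq|V_\phi(x')|=|V_\phi(x')-V_{\phi'}(x')|\leq C\|\phi-\phi'\|_\infty.$$
This proves both uniqueness and the Lipschitz bound. If $\phi(s)=b_s(x)$ with $x\in D$, then $\phi\in\cB$ and $\psi_s(x)=1$, so $V_\phi(x)=0$ by \eqref{centered}.
\end{proof}

\begin{dfn}\label{def_F}
For a competitor $M'$ of $(D,g)$ and $y\in M'$, let
$$f_s(y)=\min\Big\{R,\ \min_{z\in\del D}\big(b_s(z)+d_{M'}(z,y)\big)\Big\},\qquad F(y)=\Pi\big(s\mapsto f_s(y)\big).$$
\end{dfn}

The function $f_s(y)$ is continuous in $(s,y)$, is $1$-Lipschitz in $y$, and takes values in $[-R,R]$. On $\del D$ we have $d_{M'}\geq d_{(D,g)}\geq d_M$, so $f_s=b_s$ there. By Lemma \ref{barycenter}, $F$ is Lipschitz and is the identity on $\del D$.

Call an interior point $y\in M'$ \emph{regular} if $F$ and almost every $f_s$ are differentiable at $y$. By the theorems of Rademacher and Fubini, almost every point is regular.

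\begin{notation}
At a regular point $y$ we take $\phi(s)=f_s(y)$ and evaluate everything on $M$ at $x=F(y)$. Thus $u_s=b_s(x)-f_s(y)$. We put
$$\rho_s=e^{ku_s}+\frac{2\sigma}{k}\,b_su_s,\qquad h=\Big(\int_Su_s^2\,d\mu_x\Big)^{1/2}.$$
\end{notation}

\begin{lem}\label{derivative}
At a regular point,
\begin{equation}\label{dF}
\Big(\int_S\rho_s(\id+P_{v_s})\,d\mu_x+\Gamma+T\Big)\circ dF=k\int_S\rho_s\,v_s\otimes df_s\,d\mu_x,
\end{equation}
where
$$\Gamma=\sigma\int_Su_s^2\,v_s\otimes v_s\,d\mu_x,\qquad T=\int_S\Big[(\psi_s-\rho_s)Z_s+(\rho_s-1)(Z_s-\widehat Z_s)\Big]d\mu_x.$$
Moreover, $\Gamma\geq0$, $\tr\Gamma=\sigma h^2$ and $\tr T=0$.
\end{lem}

\begin{proof}
We differentiate the identity $\int\psi_s\lambda_sv_s\,ds=0$ in $y$. The integrand is Lipschitz in $y$, uniformly in $s$, so dominated convergence lets us do this under the integral sign. As a function of $y$, the factor $\psi_s$ has differential
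$$k\rho_s\,(db_s\circ dF-df_s)+\sigma u_s^2\,db_s\circ dF,$$
and the factor $\lambda_sv_s$ has covariant differential $\lambda_sZ_s\circ dF$. Hence
$$\Big(\int_S\big(k\rho_s\,v_s\otimes v_s+\psi_sZ_s\big)\,d\mu_x+\Gamma\Big)\circ dF=k\int_S\rho_s\,v_s\otimes df_s\,d\mu_x.$$
Since $Z_s$ and $\widehat Z_s$ have mean zero, $\int\psi_sZ_s\,d\mu_x=\int\rho_s\widehat Z_s\,d\mu_x+T$. Since $k\,v_s\otimes v_s+\widehat Z_s=\id+P_{v_s}$, this gives \eqref{dF}. The claims about $\Gamma$ are clear, and $\tr T=0$ by Lemma \ref{tracefree}.
\end{proof}

\section{Estimating the Jacobian}\label{s5}

We first treat \eqref{dF} without $\Gamma$ and $T$. The next lemma is a quantitative form of the inequality in \cite[Section 5.3]{Ruan}, which is of the type introduced in \cite{BCG}. The splitting into eigenlines appears in \cite{Ruan} for the Cayley plane, and the weighted mean inequality at the end is also used there.

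\begin{lem}\label{det_ineq}
Let $x\in B_L$ and let $\nu$ be a probability measure on $S$ with positive density. Let $\omega_s$ be a measurable family of covectors of norm at most $1$ on an $N$-dimensional Euclidean space $Y$. Put
$$Q=\int_SP_{v_s}\,d\nu,\qquad E=\int_Sv_s\otimes\omega_s\,d\nu,\qquad\delta=\Big\|Q-\frac1n\id\Big\|.$$
Then $0<Q\leq\id$ and
$$|\det(kE)|\leq e^{-\delta^2/12}\det(\id+Q).$$
\end{lem}

\begin{proof}
For a unit vector $w$, \eqref{symmetry} gives
$$\langle Qw,w\rangle=\int_S|P_wv_s|^2\,d\nu\in(0,1],$$
and this number depends only on $\ell_w$. Also by \eqref{symmetry}, $w\perp\ell_v$ implies $\ell_w\perp\ell_v$. Choose $w_1,\dots,w_n$ in turn, so that $w_i$ maximizes $\langle Qw,w\rangle$ on the unit sphere of $(\ell_{w_1}+\dots+\ell_{w_{i-1}})^\perp$. This subspace contains $\ell_{w_i}$ and is $Q$-invariant by induction. All unit vectors of $\ell_{w_i}$ are maximizers, so they are eigenvectors. Thus $T_xM$ is the orthogonal sum of the $\ell_{w_i}$, and
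$$Q=\sum_{i=1}^nq_iP_{w_i},\qquad q_i=\int_S|P_{w_i}v_s|^2\,d\nu,\qquad\sum_{i=1}^nq_i=1.$$
In particular $\int|Q^{-1/2}v_s|^2\,d\nu=\sum q_i^{-1}q_i=n$.

By polar decomposition, there is a linear isometry $O:T_xM\to Y$ such that $Q^{-1/2}EO$ is symmetric and positive semi-definite. The arithmetic-geometric mean and Cauchy--Schwarz inequalities give
$$N\,\big|\det(Q^{-1/2}E)\big|^{1/N}\leq\tr(Q^{-1/2}EO)=\int_S\omega_s(OQ^{-1/2}v_s)\,d\nu\leq\sqrt n.$$
Since $k/N=(n+1)/n$, this says that
$$|\det(kE)|\leq\Big(\frac{n+1}n\Big)^N\det(nQ)^{1/2}.$$
On the other hand, $(n+t)/(n+1)\geq t^{1/(n+1)}$ for $t>0$. Taking $t=nq_i$ gives
$$\det(\id+Q)\geq\Big(\frac{n+1}n\Big)^N\det(nQ)^{1/(n+1)}.$$
Finally, $\log''\leq-1$ on $(0,1]$, so $\log(nq_i)\leq(nq_i-1)-\frac12(q_i-\frac1n)^2$. Summing over all eigenvalues gives $\det(nQ)\leq e^{-\delta^2/2}$. The lemma follows because $\frac12-\frac1{n+1}\geq\frac16$.
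\end{proof}

We now restore $\Gamma$ and $T$. The error $T$ is of first order in $h$, while the gain from $\Gamma$ is of second order. As in \cite{BI2,Ruan}, the error is harmless because it has no trace.

\begin{prop}\label{jacobian}
There are $\sigma>0$ and $c_0>0$ such that, for all sufficiently small $\epsilon$ and every competitor $M'$,
$$\Jac F\leq e^{-c_0h^2}$$
at every regular point of $M'$.
\end{prop}

\begin{proof}
We choose $\sigma$ small first. Then we take $\epsilon$ so small that Lemma \ref{barycenter} applies and $\|Z_s-\widehat Z_s\|\leq\sigma$ on $B_L\times S$, which is possible by Lemma \ref{tracefree}. Below, $c$ and $C$ denote positive constants that depend only on $\KK,n,R$, and not on $\sigma$.

We have $|b_s|\leq2L$, $|u_s|\leq3L$ and $\|Z_s\|\leq C$. So for small $\sigma$,
$$c\leq\rho_s\leq C,\qquad|\rho_s-1|\leq C|u_s|,\qquad|\psi_s-\rho_s|\leq C\sigma|u_s|.$$
Since $\int|u_s|\,d\mu_x\leq h\leq3L$, it follows that
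\begin{equation}\label{errors}
\|\Gamma\|+\|T\|\leq C\sigma h.
\end{equation}

Let $m=\int\rho_s\,d\mu_x\in[c,C]$. Define $Q,E,\delta$ as in Lemma \ref{det_ineq}, with $d\nu=m^{-1}\rho_s\,d\mu_x$ and $\omega_s=df_s$. Dividing \eqref{dF} by $m$ gives
\begin{equation}\label{factored}
(\id+Q)(\id+X)\,dF=kE,\qquad\text{where }X=\frac1mK(\Gamma+T)\text{ and }K=(\id+Q)^{-1}.
\end{equation}
The function $t\mapsto1/(1+t)$ is $1$-Lipschitz and at least $\frac12$ on $[0,1]$. Hence $K\geq\frac12\id$ and $\|K-\frac n{n+1}\id\|\leq\delta$. By the last assertion of Lemma \ref{derivative} and \eqref{errors},
$$\tr(K\Gamma)\geq\frac12\sigma h^2,\qquad|\tr(KT)|=\Big|\tr\Big(\big(K-\tfrac n{n+1}\id\big)T\Big)\Big|\leq C\sigma h\delta.$$
For small $\sigma$ we have $\|X\|\leq C\sigma h\leq\frac12$, so the power series of the logarithm gives
$$\log\det(\id+X)\geq\tr X-\|X\|^2\geq c\sigma h^2-C\sigma h\delta-C\sigma^2h^2.$$
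Now take determinants in \eqref{factored} and apply Lemma \ref{det_ineq}. Since $C\sigma h\delta\leq\delta^2/12+3C^2\sigma^2h^2$, we get
$$\Jac F\leq\exp\Big(-\frac{\delta^2}{12}-c\sigma h^2+C\sigma h\delta+C\sigma^2h^2\Big)\leq\exp\Big(-\big(c-(3C^2+C)\sigma\big)\,\sigma h^2\Big).$$
Fix $\sigma$ so small that also $(3C^2+C)\sigma\leq c/2$, and let $c_0=c\sigma/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key_prop}]
Take $\sigma$ and $\epsilon$ as in Proposition \ref{jacobian}, and $F$ as in Definition \ref{def_F}. We have already seen that $F$ is Lipschitz and satisfies (1). Proposition \ref{jacobian} gives (2). If $\Jac F=1$ almost everywhere, then $h=0$ almost everywhere. By continuity, $b_s(F(y))=f_s(y)$ for all $s$ and $y$. Since every $f_s$ is $1$-Lipschitz, so is $F$, by \eqref{distance}. This is (3).
\end{proof}

\appendix

\section{Volume preserving $1$-Lipschitz maps}\label{appA}

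The following fact is well known; compare \cite[Appendix C]{BCG} and \cite[Lemma 9.1]{BI1}. We include the usual ball-packing proof.

\begin{lem}\label{isometry}
Let $M'$ be a competitor of $(D,g)$ with the same volume. Let $F:M'\to M$ be a $1$-Lipschitz map which is the identity on $\del D$ and satisfies $F(M')\supset D$. Then $F$ is an isometry onto $(D,g)$.
\end{lem}

\begin{proof}
By the area formula, $\Jac F=1$ almost everywhere, so $dF$ is a linear isometry almost everywhere. For an open set $U\subset M'$,
$$\vol(D)\leq\vol(F(U)\cap D)+\vol(F(M'\setminus U))\leq\vol(U)+\vol(M'\setminus U)=\vol(D).$$
Since $F$ does not increase volumes, this forces
\begin{equation}\label{preserve}
\vol(F(U)\cap D)=\vol(F(U))=\vol(U).
\end{equation}
Taking $U=F^{-1}(M\setminus D)$ shows that $F(M')=D$.

Let $y_1\neq y_2$ be close to an interior point $p$ of $M'$. Put $2r=d_{M'}(y_1,y_2)$ and $t=d_M(F(y_1),F(y_2))$. The open $r$-balls about $y_1$ and $y_2$ are disjoint, and $F$ maps both into the $(r+t)$-ball about $F(y_1)$. Small balls have almost Euclidean volume, so \eqref{preserve} gives $\frac32r^N\leq(r+t)^N$. Hence $F$ is bi-Lipschitz near $p$, and it is open there by invariance of domain. Its local inverse is Lipschitz with isometric differential almost everywhere, so it is locally $1$-Lipschitz. Thus $F$ is a local isometry on the interior of $M'$.

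If two interior points had the same image, the union of two disjoint small neighborhoods of them would violate \eqref{preserve}. The image of the interior of $M'$ is open in $M$, so it misses $\del D$. Therefore $F:M'\to D$ is a homeomorphism and a Riemannian isometry between the interiors. Distances can be computed along curves that lie in the interior except for their endpoints, so $F$ preserves distances. In boundary normal coordinates it is then the identity, so it is smooth up to the boundary.
\end{proof}

\end{document}
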